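\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}[2]{f(\mathcal{#1}^{#2})}
\newcommand{\Fl}[2]{f\hspace{-1pt}\ell(\mathcal{#1}^{#2})}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Flag vectors of spheres and of polytopes differ\\ in every dimension $d\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $d\ge4$ infinitely many flag vectors of polyhedral $(d-1)$-spheres are not flag vectors of $d$-polytopes. For $d=4$ and $d=5$ the same holds for $f$-vectors. In fact, a positive proportion of all $f$-vectors of $3$-spheres belong to no $4$-polytope.

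The proof uses no computer. We construct $3$-spheres that have, up to a constant factor, as many vertex--facet incidences as their numbers of vertices and facets allow. We then prove an incidence bound for convex polytopes, which these spheres and their joins with cyclic polytopes violate.
\end{abstract}

\section{Introduction}

The set $\F{P}{d}$ of $f$-vectors of convex $d$-polytopes was determined for $d=3$ by Steinitz \cite{St}, and it is unknown for every $d\ge4$. The same is true for the set $\Fl{P}{d}$ of flag vectors, whose entries $f_S$ count the chains of faces with set of dimensions $S$; see Bayer \& Billera \cite{BB}.

By a \emph{complex} we mean a finite regular CW complex with the intersection property: any two closed cells meet in a closed cell, which may be empty. A \emph{sphere} is a complex homeomorphic to a sphere. As in \cite{BZ1}, it is \emph{polyhedral} if it is PL and has polytopal facets; for $3$-spheres this is automatic. Let $\mathcal S^{d-1}$ be the class of polyhedral $(d-1)$-spheres. One would like to know whether face numbers can detect convexity, that is, whether
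\begin{equation}\label{q}
\F{S}{d-1}=\F{P}{d}\qquad\text{and}\qquad \Fl{S}{d-1}=\Fl{P}{d}. \tag{$*$}
\end{equation}

Both equalities hold for $d\le3$. They also hold in all dimensions if one admits only simplicial spheres and polytopes, by the $g$-theorem for spheres \cite{Ad,PP}. The first counterexample to \eqref{q} is due to Brinkmann \& Ziegler \cite{BZ1}: it is the flag vector $(f_0,f_1,f_2,f_3;f_{02})=(12,40,40,12;120)$. Later they found six $f$-vectors of $3$-spheres that do not occur for $4$-polytopes \cite{BZ2}, and Firsching \cite{Fi} added three flag vectors with $f_0=9$. All of these examples have $d=4$ and at most $12$ vertices, and all rest on computer enumerations. The $3$-spheres of unbounded fatness of Eppstein, Kuperberg \& Ziegler \cite{EKZ} are not known to give further examples, as the known upper bounds for polytopes are too weak.

Brinkmann \& Ziegler expected the flag vector sets to differ for all $d>4$ \cite[Sect.~1]{BZ1}, and they asked for infinitely many examples \cite[Sect.~1]{BZ2}. We settle both problems.

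\begin{theorem}\label{thm:main}
For every $d\ge4$ there is an $\varepsilon>0$ such that, for all large $n$, at least $\varepsilon n^4$ flag vectors of polyhedral $(d-1)$-spheres with $n$ vertices are not flag vectors of $d$-polytopes. For $d=4$ and $d=5$ the same is true for $f$-vectors. In particular,
\[
\Fl{P}{d}\subsetneqq\Fl{S}{d-1}\quad\text{for all } d\ge4,\qquad\text{and}\qquad \F{P}{5}\subsetneqq\F{S}{4}.
\]
\end{theorem}

\begin{proof}
In Section~\ref{sec:spheres} we construct, for any fixed $s$, many $3$-spheres with $n$ vertices, $O(n^2/s^2)$ facets and $\Theta(n^2/s)$ ridges. In Section~\ref{sec:nonpoly} we bound the number of vertex--facet incidences of a $d$-polytope with few facets. For large $s$ this settles the case $d=4$. The case $d=5$ follows in Section~\ref{sec:five} by taking suspensions, and the case $d\ge6$ in Section~\ref{sec:high} by taking joins.
\end{proof}

The $f$-vector of a $3$-sphere with $n$ vertices is determined by $f_1$ and $f_3$, where $f_3\le f_1\le\binom n2$. So for $d=4$ the order $n^4$ is optimal, and a positive proportion of all $f$-vectors of $3$-spheres are not polytopal.

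We have not been able to decide the $f$-vector part of \eqref{q} for $d\ge6$. Moreover, our obstruction is non-linear, so it does not answer the question from \cite{BZ2} whether the cones spanned by $\F{P}{4}$ and $\F{S}{3}$ differ.

\section{3-spheres with few facets}\label{sec:spheres}

This section provides the spheres for Theorem~\ref{thm:main}. All implied constants in it are absolute. We write $|F|$ for the number of vertices of a cell $F$, and $*$ for the join.

\begin{theorem}\label{thm:spheres}
There is a constant $C$ such that for all integers $s\ge4$ and $n\ge n_0(s)$ there are $3$-spheres with
\[
f_0=n,\qquad f_3\le \frac{Cn^2}{s^2},\qquad \frac{n^2}{Cs}\le f_2\le f_{03}\le\frac{Cn^2}{s}.
\]
These spheres have at least $n^4/(Cs^4)$ distinct $f$-vectors.
\end{theorem}

Up to the constant, no $3$-sphere with so few facets has more incidences, since
\begin{equation}\label{eq:top}
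f_2\le f_{03}\le f_0\sqrt{2f_3}+7f_3
\end{equation}
holds for all $3$-spheres. Indeed, a facet $F$ has fewer than $2|F|$ ridges and fewer than $3|F|$ edges, so $f_2\le f_{03}$ and $f_{13}\le3f_{03}$. Two non-adjacent vertices lie in at most two common facets, so $\sum_F\binom{|F|}2\le 2\binom{f_0}2+f_{13}$. By Cauchy--Schwarz we get $f_{03}^2\le f_3(2f_0^2+7f_{03})$, which gives \eqref{eq:top}.

As in \cite{EKZ}, we obtain large facets from the product of a surface of high genus with a long path. This product has far too many vertices, and the main task is to identify most of them while keeping a sphere with the intersection property. To do so we carve a hole into the join of a path with a cycle and fill it in a new way. Holes in joins of paths were used before by Nevo, Santos \& Wilson \cite{NSW}.

\subsection{Folding a path}

A \emph{ladder} is the product of an edge with a path; the copies of the edge are its \emph{rungs}. Let $\Lambda$ be a ladder with $\lambda$ rungs. Let $r_1,\dots,r_N$, with $N\ge2$, be some of these, listed in order and including the first and the last one. Let $\Lambda_j$ be the part of $\Lambda$ from $r_j$ to $r_{j+1}$. Let $W$ be a path disjoint from $\Lambda$, composed of paths $W_1,\dots,W_N$ of the same length $L$, where $W_j$ runs from $z_{j-1}$ to $z_j$. We call
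\[
U=\bigcup_{j=1}^N W_j*r_j\ \cup\ \bigcup_{j=1}^{N-1}z_j*\Lambda_j
\]
a \emph{snake} with \emph{spine} $W$. It is a chain of $3$-balls glued along triangles, so it is a $3$-ball, and $W\subset\partial U$. Let $A$ be a path $a_0a_1\dots a_L$. Let $\varphi:W\to A$ map each $W_j$ isomorphically onto $A$, with $\varphi(z_j)=a_0$ for even $j$ and $\varphi(z_j)=a_L$ for odd $j$.

\begin{lemma}\label{lem:fold}
Let $M$ be a $3$-sphere that has a snake $U$ as a subcomplex. Assume that
\begin{itemize}
\item[\rm(F1)] every cell of $M$ meets $W$ in an edge, in a vertex, or not at all, and
\item[\rm(F2)] for each vertex $y\notin W$, the map $\varphi$ is injective on the vertices of $W$ that share a cell with $y$.
\end{itemize}
Let $\bar B$ arise from $B=M\setminus\inter U$ by identifying the points of $W$ that have the same image in~$A$. Then every cell of $B$ embeds into $\bar B$, and $\bar B$ is a subcomplex of a $3$-sphere with $O(\lambda)$ further vertices and $O(\lambda L)$ further facets. These facets have at most five vertices, some are tetrahedra, and they meet $\bar B$ only in the image of $\partial U$.
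\end{lemma}

\begin{proof}
Draw $\Lambda$ on a $2$-sphere, with horizontal rungs. Using disjoint arcs outside $\Lambda$, connect the left ends of $r_j$ and $r_{j+1}$ for odd $j$, their right ends for even $j$, and finally the two unused ends of $r_1$ and $r_N$. The arcs and the rungs $r_j$ form a cycle $H$. It bounds two discs $D_0$ and $D_1$, where $D_i$ contains the $\Lambda_j$ with $j\equiv i \pmod 2$. Put a new vertex on each arc, and cone each region outside $\Lambda$ from a new vertex. Then $D=D_0\cup D_1$ is a complex with $O(\lambda)$ cells, each of which meets $\Lambda$ in a cell. With one more vertex $o$ we form
\[
K=(A*H)\ \cup\ (a_0*D_0)\ \cup\ (a_L*D_1)\ \cup\ (o*D).
\]
The first three pieces form a ball with boundary $D$, and $K$ is a subcomplex of $(A\sqcup o)*D$. So $K$ is a $3$-sphere. It has $O(\lambda L)$ facets, which are tetrahedra and square pyramids.

Extend $\varphi$ to a cellular map $U\to K$ that is the identity on $\Lambda$. It identifies only points of $W$, because each non-empty cell of $\Lambda$ is joined in $U$ only to a part of a single $W_j$. Hence $\varphi(\inter U)$ is open, and its complement $K'$ is a subcomplex of $K$ with $K'\cap\varphi(U)=\varphi(\partial U)$. By the PL Schoenflies theorem \cite{Mo}, $B$ is a ball, so there is a homeomorphism $B\to U$ that fixes the common boundary. Composing it with $\varphi$, we identify $\bar B$ with $\varphi(U)$. Thus $K'\cup\bar B$ is a CW decomposition of the $3$-sphere. By (F1), every cell $X$ of $B$ is mapped injectively onto its image $\bar X$, so the decomposition is regular.

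It remains to check the intersection property. For cells $X,Y$ of $B$ we have
\[
\bar X\cap\bar Y=\overline{X\cap Y}\ \cup\ \big(\varphi(X\cap W)\cap\varphi(Y\cap W)\big).
\]
If $X\cap Y\subseteq W$, this is an intersection of two cells of $A$, and hence a cell. Otherwise $X\cap Y$ has a vertex $y\notin W$, by (F1). Then (F2) shows that the second set is contained in the first, and again we get a cell.

Now take a cell $\alpha*G$ of $K'$, with $\alpha$ in $A\sqcup o$ and $G$ in $D$. It meets $\varphi(U)$ in the cell $G\cap\Lambda$ if $\alpha=o$, and in the cell $\alpha*(G\cap\Lambda)$ otherwise. This is a cell of $\varphi(\partial U)$, so it has the form $\bar Y$. Therefore $(\alpha*G)\cap\bar X=\bar Y\cap\bar X$ is a cell.
\end{proof}

\subsection{The construction}

We need a theorem of Wilson \cite[Thm.~3]{Wi}. Given $e$ and $r$, for every sufficiently large prime $p\equiv1\pmod e$ there are $\xi_1,\dots,\xi_r\in\mathbb F_p$ whose differences $\xi_j-\xi_i$, $i<j$, lie in arbitrarily prescribed cosets of the subgroup of index $e$ in $\mathbb F_p^*$.

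\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
The first two steps depend only on $s$.

\step{Step 1: A surface.}
Tile the hyperbolic plane by reflecting a regular $s$-gon with angles $\pi/s$ in its sides. Color the vertices by their $s$ orbits under the reflection group. This group is finitely generated and linear, hence residually finite. So it has an orientation-preserving normal subgroup of finite index whose non-trivial elements move every point by more than four times the diameter of a tile. The quotient is a complex $\Sigma$ on a closed orientable surface. Each of its faces has one vertex of each color, and each vertex lies in $2s$ faces. Let $e$ be the number of faces; then there are $e/2$ vertices.

By Hall's theorem we can assign distinct faces $F_v\ni v$ to the vertices $v$. Let $u,w$ be the neighbors of $v$ in $F_v$. Put two new vertices $v',v''$ into $F_v$, and cut $F_v$ into the triangles $uvv'$, $\tau_v=vv'v''$, $vwv''$ and one $(s+1)$-gon. This gives a complex $\Sigma'$ with $5e/2$ faces. The triangles $\tau_v$ are pairwise disjoint. Every cell of $\Sigma'$ meets the union $E$ of the edges $v'v''$ in a cell.

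\step{Step 2: Pipes.}
Embed $\Sigma'\times I$, for an interval $I$, piecewise linearly into the $3$-sphere. For each color, list its vertices as $v_1,v_2,\dots$. Connect the top triangles of the prisms $\tau_{v_i}\times I$ and $\tau_{v_{i+1}}\times I$ for odd $i$, and their bottom triangles for even $i$, by $1$-handles in the complement. Choose all handles disjoint, and divide each into three triangular prisms. Twisting the handle if necessary, we arrange that one of its three long edges leads from $v_i$ to $v_{i+1}$. For each color we now have a \emph{pipe}, that is, a product of a triangle with a path. One of its sides is a ladder that contains the squares $v'v''\times I$.

The complex $X$ formed by $\Sigma'\times I$ and the handles is a subcomplex of a $3$-sphere $M_0$. To see this, triangulate the closed complement $Y$ so that it refines $\partial X$, and insert a collar $\partial X\times[0,1]$ between $X$ and $Y$. Cone the cells $G\times[0,1]$ of the collar from new vertices, in order of increasing dimension. The result is a subcomplex of the join of a simplex with $X\sqcup Y$, so it has the intersection property. Every cell outside $\Sigma'\times I$ meets $\Sigma'\times I$ in a single cell of its top or bottom.

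\step{Step 3: Layers.}
Let $p\equiv1\pmod e$ be a large prime, put $T=(p-1)/e$, and identify $I$ with $[0,T+1]$. Choose a continuous function $\psi:\Sigma'\to[0,\frac1{p+2}]$ with zero set $E$. Cut $\Sigma'\times I$ along the graphs of the functions
\[
t+i\psi\qquad(1\le t\le T,\ 0\le i\le p+1).
\]
Over a vertex $v$ of $\Sigma$ this creates vertices $(v,t,i)$. Over $v'$ and $v''$ it creates only the vertices $(v',t)$ and $(v'',t)$. A new facet over a face $G$ is a prism over $G$, in which the vertical segments over the cell $G\cap E$ may be collapsed. Two cells over $G$ and $G'$ meet in a cell over $G\cap G'$, in a copy of $G\cap G'\cap E$, or not at all. So we still have a $3$-sphere.

\step{Step 4: Labels.}
For any two colors, at most $e$ pairs of vertices with these colors lie in a common face of $\Sigma$. Order the vertices by color. Wilson's theorem gives elements $\xi_v\in\mathbb F_p$ such that, for any two colors, the differences $\xi_w-\xi_v$ of these pairs lie in distinct cosets of the subgroup $\{\omega_1,\dots,\omega_T\}$ of $\mathbb F_p^*$. Let $x_{v,t}\in\{0,\dots,p-1\}$ represent $\omega_t\xi_v$. We give $(v,t,i)$ the color of $v$ and the \emph{label}
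\[
3x_{v,t}+i\quad\text{for odd }t,\qquad\qquad 3x_{v,t}+p+1-i\quad\text{for even }t.
\]
\begin{itemize}
\item[(L)] If $v\ne w$ lie in a common face of $\Sigma$ and $|i-i'|\le1$, then the vertices $(v,t,i)$ and $(w,t,i')$ are determined by their two colors and their two labels.
\end{itemize}
Indeed, the difference of the labels is within $1$ of $3(x_{w,t}-x_{v,t})$, so it determines $\omega_t(\xi_w-\xi_v)$. The coset of this element determines $v$ and $w$. This yields $t$, and then $i$ and $i'$.

\step{Step 5: Snakes.}
Fix a color, and let $N$ be the number of pairs $(v,t)$ with $v$ of this color. For each such pair the pipe now contains a chain of $p+1$ tetrahedra around the edge $(v',t)(v'',t)$. Call these edges $r_1,\dots,r_N$, in their order along the pipe, starting from the bottom of $\tau_{v_1}\times I$. The rest of the pipe consists of $N+1$ stacks of triangular prisms. Replace the stacks by the cones over their boundaries, with new apexes $z_0,\dots,z_N$. This preserves the intersection property.

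The triangle $\delta=(v,t,0)(v',t)(v'',t)$ now lies in two tetrahedra. Their fourth vertices are $(v,t,1)$ and some $z_j$, and these share no cell. Hence we keep a $3$-sphere if we replace the two tetrahedra by the join of $\partial\delta$ with a new path from $z_j$ to $(v,t,1)$, of any length. We do this for all $(v,t)$, and likewise at the upper ends of the chains, where the new paths start at $(v,t,p)$.

Now $r_j$ is joined to a path $W_j$ from $z_{j-1}$ to $z_j$ that passes through $(v,t,1),\dots,(v,t,p)$. The pipe runs alternately up and down, so the apex below the chain of $(v,t)$ has an index congruent to $t-1$ modulo $2$. Also, the labels with $1\le i\le p$ lie between $1$ and $4p-3$. Therefore we can choose the new paths such that all $W_j$ have length $L=4p$, and such that $\varphi$ sends each vertex of $W_j$ with label $\ell$ to $a_\ell$. The pipe then contains a snake, whose ladder is the side of the pipe from $r_1$ to $r_N$. Doing this for all colors, we obtain a $3$-sphere $M$ with $s$ disjoint snakes.

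\step{Step 6: Folding.}
We apply Lemma~\ref{lem:fold} to the snakes one after the other, with a separate path $A$ for each color. Let $W$ be the spine of the current color. The cells added for earlier colors do not meet $W$, so all cells that meet $W$ are images of cells of $M$. Condition (F1) holds because a face of $\Sigma'$ has at most one vertex of each color. For (F2), let $y\notin W$ be a vertex. There are three cases.
\begin{itemize}
\item Suppose $y$ is the image of one or more vertices $(v,t,i)$ of another color. These all have the same color and the same label. The vertices of $W$ that share a cell with $y$ are of the form $(w,t,i')$ as in (L), so their labels are distinct.
\item Suppose $y$ is $(v,t,0)$ or $(v,t,p+1)$ with $v$ of the current color, or $y$ is $(u',t)$ or $(u'',t)$, in which case let $v$ be the vertex of the current color in $F_u$. All vertices of $W$ that share a cell with $y$ lie in the path $W_j$ that belongs to $(v,t)$, and $\varphi$ is injective on $W_j$.
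\item Any other $y$ shares a cell with at most one vertex of $W$, which is an apex $z_j$.
\end{itemize}

\step{Step 7: Counting.}
Take $p$ larger than the number of cells of $M_0$. There are $eT/2<p$ pairs $(v,t)$, so the ladders have $O(p)$ rungs in total. The folded sphere has $s(4p+1)$ vertices on the paths $A$, and $O(p)$ other vertices. Each of Steps 3, 5 and 6 creates $O(p^2)$ facets, and no facet has more than $2s+2$ vertices. Over each of the $e$ non-triangular faces of $\Sigma'$ there are at least $Tp$ facets with at least $s$ ridges each, and these survive Steps 5 and 6. Thus
\[
f_0=O(sp),\qquad f_3=O(p^2),\qquad \tfrac12sp(p-1)\le f_2\le f_{03}=O(sp^2).
\]

By \cite[Thm.~1.1]{NSW} there is a $3$-sphere with $p$ vertices and $\Omega(p^2)$ facets that are bipyramids over triangles. It has $f_3=O(p^2)$, and $f_{03}=O(p^2)$ by \eqref{eq:top}. Split one bipyramid into two tetrahedra, and form the connected sum with our sphere along a tetrahedron. The displayed estimates remain valid. By the prime number theorem for arithmetic progressions, for every large $n$ we can choose $p=\Theta(n/s)$ such that $f_0\le n$. Stellar subdivisions of tetrahedra then raise $f_0$ to $n$, and add only $O(n)$ cells.

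Finally, we may split any $i$ of the bipyramids into two tetrahedra and any $j$ others into three. This adds $i(0,0,1,1)+j(0,1,3,2)$ to the $f$-vector, keeps the estimates, and yields $\Omega(p^4)$ distinct $f$-vectors.
\end{proof}

\section{Non-polytopality}\label{sec:nonpoly}

From now on let $d\ge4$, $k=\lfloor d/2\rfloor$ and $c=1/(d-1)$. Implied constants may depend on $d$, but not on $n$ or $s$. We want to show that a $d$-polytope with few facets has few vertex--facet incidences. In odd dimensions this needs a correction term, as the join of two polygons shows.

Call a $d$-polytope $P$ \emph{admissible} if $d$ is even, or if the quotient $P/G$ is simplicial for every $2$-face $G$ that is not a triangle. All $4$- and $5$-polytopes are admissible. For admissible $P$ we put $Z=0$ if $d$ is even, and
\[
Z=\sum_{\dim G=2}\big(|G|-3\big)\big(h_{k-1}(P/G)-1\big)\qquad\text{if $d$ is odd.}
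\]
Here $h_{k-1}(P/G)\ge1$ is the middle entry of the $h$-vector of a simplicial $(2k-2)$-polytope.

\begin{prop}\label{prop:bound}
For every $a>0$ there is a $b=b(a,d)$ with the following property. If an admissible $d$-polytope with $n$ vertices satisfies $f_{d-1}\le an^k/s^2$ and $Z\le an^k/s$ for an integer $1\le s\le\sqrt n$, then
\[
f_{0,d-1}-Z\ \le\ b\,n^k/s^{1+c^2}.
\]
\end{prop}

For $d=4$, a sharper incidence bound, of order $(f_0f_3)^{2/3}+f_0+f_3$, is due to Edelsbrunner \& Sharir \cite{ES}. Our proof follows the usual pattern for such bounds: we first split the facets into small classes, and then count within each class.

For the splitting we use Matou\v sek's shallow cutting lemma \cite{Ma}. Given $n$ hyperplanes in general position in $\R^d$ and $1\le x\le n$, the points that lie above at most $x$ of the hyperplanes can be covered by $O((n/x)^k)$ possibly unbounded simplices, such that the interior of each simplex meets at most $x$ of the hyperplanes.

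\begin{lemma}\label{lem:cut}
Let $P$ be a $d$-polytope with $n$ vertices, and let $1\le x\le2n$. The facets with at most $x$ vertices can be split into $O((n/x)^k)$ classes, each of which uses at most $2x$ vertices in total.
\end{lemma}

\begin{proof}
For $x\ge n$ one class suffices. Otherwise choose coordinates in which no facet is vertical. By symmetry it is enough to treat the lower facets. Raise the hyperplane of such a facet $F$ slightly, so that the vertices of $F$ lie strictly below it and all other vertices strictly above it. This is stable under small perturbations. By point--hyperplane duality, the vertices of $P$ become hyperplanes in general position, and $F$ becomes a generic point that lies above exactly the hyperplanes of its own vertices.

Assign $F$ to a simplex of the shallow cutting that has this point in its interior. A hyperplane that passes below an interior point of the simplex either meets the interior or passes below all of it. There are at most $x$ hyperplanes of the first kind. If some facet is assigned to the simplex, then there are also at most $x$ of the second kind.
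\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Write $m=f_{d-1}$ and $J=f_{0,d-1}$, and put $x=\lceil s^{1+c}\rceil\le n$. The \emph{level} of a facet $F$ is the least $i\ge0$ with $|F|\le2^ix$. By Lemma~\ref{lem:cut}, the facets of level $i$ form $O((n/w)^k)$ classes that use at most $w=2^{i+1}x$ vertices each. Note that $w\le4(x+|F|)$ for each facet $F$ of this level.

Fix a class, with vertex set $V$. We assign faces of $P$ to some vertices in $V$ as their \emph{homes}. Put $\theta_j=3w^{(j-1)c}$. For $j=2,\dots,d-1$ in turn, do the following: as long as some $j$-face contains at least $\theta_j$ vertices of $V$ that have no home yet, make it the home of all of these. There are at most $w/\theta_j$ homes of dimension $j$. After stage $j$, every face of dimension at most $j$ contains fewer than $\theta_j$ vertices of $V$ without a home. For $j=1$ this is true from the start.

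We now count the pairs $(u,F)$ with $F$ in the class and $u$ a vertex of $F$. There are three kinds.

\step{(i) The vertex $u$ has no home, or its home is not contained in $F$.}
Fewer than $\theta_{d-1}=3w^{1-c}$ vertices of $F$ have no home. If a home $X$ of dimension $j$ is not contained in $F$, then $\dim(X\cap F)<j$, so $X$ is the home of fewer than $\theta_{j-1}$ vertices of $F$. Since $w\theta_{j-1}/\theta_j=w^{1-c}$, each facet lies in $O(w^{1-c})$ pairs of this kind.

\step{(ii) The home $X$ of $u$ lies in $F$, and $\dim X\ge3$ or $d$ is even.}
Unless the class has only one member, its members are facets of the $d$-polytope $\conv V$. Those that contain $X$ correspond to facets of $(\conv V)/X$. This quotient has at most $w$ vertices and dimension $d-1-\dim X\le2k-3$. By the upper bound theorem it has $O(w^{k-2})$ facets. So the class has $O(w^{k-1})$ pairs of this kind.

\step{(iii) The home of $u$ is a $2$-face $G$ of $F$, and $d$ is odd.}
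Here $|G|\ge\theta_2>3$, so $P/G$ is simplicial. For every non-triangular $2$-face $G$ we fix a line shelling of $P/G$, the same for all classes; see \cite[Lecture~8]{Zi}. Exactly $h_{k-1}(P/G)$ facets of $P/G$ have a restriction set of size $k-1$. Call all but one of them \emph{exceptional}. A facet whose restriction set has a different size is determined by a set of at most $k-2$ of its vertices: either by the restriction set, or by its complement, which is the restriction set in the reversed shelling.

The members of our class use at most $w$ vertices of $P/G$, since each such vertex is a $3$-face spanned by $G$ and a point of $V$. So $O(w^{k-2})$ members contain $G$ and are not exceptional for it. As in (ii), this accounts for $O(w^{k-1})$ pairs in the class.

If $F$ is exceptional for the home $G$, then $G$ and $F$ give at most $(|G|-3)+3$ pairs. The terms $|G|-3$, summed over all classes, add up to at most $Z$. The terms $3$ add up to at most $3w/\theta_2=w^{1-c}$ for each facet $F$.

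\smallskip
Summed over all classes and levels, the terms $O(w^{k-1})$ give $\sum_i O(n^k/(2^ix))=O(n^k/x)$. The terms $O(w^{1-c})$ give $O(\sum_F(x^{1-c}+|F|^{1-c}))$. By H\"older's inequality we obtain
\[
J-Z\ \le\ O\big(n^k/x+mx^{1-c}+m^cJ^{1-c}\big).
\]
From here on the constants also depend on $a$. The first two terms are $O(n^k/s^{1+c^2})$. Either $J=O(m)$, or the third term contributes at most $J/2$. In both cases $J=O(n^k/s)$, by the assumption on $Z$. Hence the third term is $O(n^k/s^{1+c})$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the case $d=4$)]
A $4$-polytope with one of the $f$-vectors from Theorem~\ref{thm:spheres} would satisfy
\[
n^2/(Cs)\le f_2\le f_{03}\le b\,n^2/s^{10/9},
\]
where $b=b(C,4)$. This is false for any fixed $s>(bC)^9$.
\end{proof}

\section{Dimension five}\label{sec:five}

The $f$-vector of a $5$-polytope determines neither $f_{04}$ nor $Z$. However, it bounds $Z$ from above and $f_{04}-Z$ from below, which is what we need.

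\begin{lemma}\label{lem:five}
Every $5$-polytope satisfies $Z\le9f_2$ and $4f_3-6f_1\le3(f_{04}-Z)$.
\end{lemma}

\begin{proof}
The following numbers are non-negative:
\begin{align*}
\alpha&=2f_{23}-4f_3-f_{03}, & \beta&=f_{23}-3f_2,\\
\alpha^*&=2f_{02}-4f_1-f_{14}, & \gamma&=2f_{03}-3f_{04}-6f_3+10f_4.
\end{align*}
For $\alpha$ and $\alpha^*$, sum Steinitz's inequalities $f_0\le2f_2-4$ over the $3$-faces and $f_2\le2f_0-4$ over the edge figures. For $\beta$, note that every $2$-face lies in at least three $3$-faces. For $\gamma$, sum Kalai's inequality $f_{03}-3f_0-3f_3+10\ge0$ for $4$-polytopes \cite{Ka1} over the facets.

Euler's equations for the $3$-faces, the edge figures and the vertex figures read
\[
f_{13}=f_{03}+f_{23}-2f_3,\qquad f_{14}=f_{13}-f_{02}+2f_1,\qquad f_{04}=f_{03}-f_{02}+2f_1.
\]
A $q$-gon has $h_1-1=q-3$, and $f_{023}=2f_{13}$. Hence
\[
Z=f_{023}-3f_{02}-3f_{23}+9f_2=2f_{03}-3f_{02}-f_{23}+9f_2-4f_3 .
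\]
Substituting, and using $f_2=f_1+f_3-f_0-f_4+2$ in the last step, we find
\begin{align*}
Z+\alpha+\alpha^*&=9f_2-6f_1-6f_3,\\
3(f_{04}-Z)-\alpha-\beta-2\gamma&=18f_1-24f_2+28f_3-20f_4\\
&=4f_3-6f_1+(24f_0+4f_4-48).
\end{align*}
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the case $d=5$)]
Let $Q$ be a sphere from Theorem~\ref{thm:spheres} with $n-2$ vertices. Its suspension is a polyhedral $4$-sphere with $n$ vertices and $f_i=f_i(Q)+2f_{i-1}(Q)$. Distinct $f$-vectors of $Q$ give distinct $f$-vectors of the suspension. Since $f_1(Q)\le f_2(Q)+n$, the suspension has
\[
f_4=O(n^2/s^2),\qquad f_2=O(n^2/s),\qquad 4f_3-6f_1\ge2f_2(Q)-18n=\Omega(n^2/s).
\]
By Lemma~\ref{lem:five} and Proposition~\ref{prop:bound}, a $5$-polytope with this $f$-vector would satisfy $4f_3-6f_1=O(n^2/s^{17/16})$. This is impossible if $s$ is fixed and large enough.
\end{proof}

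\section{Higher dimensions}\label{sec:high}

For $d\ge6$ we use the whole flag vector. It determines both admissibility and $Z$. Indeed, for odd $d$ the sum
\[
\sum_{G\subset F}\big(|G|-3\big)\big(f_0(F/G)-(d-3)\big),
\]
taken over all incident pairs of a $2$-face $G$ and a facet $F$, is a linear combination of flag numbers. (It is a convolution in the sense of Kalai \cite{Ka2}.) Its terms are non-negative, and it vanishes exactly if the polytope is admissible. Likewise, $Z$ is a linear combination of flag numbers, since $h_{k-1}$ is linear in the face numbers. The same formulas apply to spheres.

\begin{proof}[Proof of Theorem~\ref{thm:main} (the case $d\ge6$)]
Let $Q$ be a sphere from Theorem~\ref{thm:spheres} with $\lfloor n/2\rfloor$ vertices. Let $R$ be the boundary of the cyclic $(d-4)$-polytope with $\lceil n/2\rceil$ vertices; it has $r=\Theta(n^{k-2})$ facets. The join $S=Q*R$ is a PL $(d-1)$-sphere with $n$ vertices. Its facets are iterated pyramids over $3$-polytopes, so it is polyhedral. Distinct $f$-vectors of $Q$ give distinct $f$-vectors of $S$, and we have
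\[
f_{d-1}(S)=rf_3(Q)=O(n^k/s^2),\qquad f_{0,d-1}(S)\ge rf_{03}(Q).
\]

Every non-triangular $2$-face of $S$ is a face of $Q$, and its link is the suspension of $R$. This link is simplicial, so $S$ is admissible. For odd $d$ the link has $h_{k-1}=h_{k-1}(R)+h_{k-2}(R)\le r$. Thus in both parities
\[
Z(S)\ \le\ r\big(f_{02}(Q)-3f_2(Q)\big)\ \le\ r\big(f_{03}(Q)-f_2(Q)\big),
\]
where we use the relation $f_{03}=f_{02}-2f_2+2f_3$ for $3$-spheres. It follows that
\[
Z(S)=O(n^k/s)\qquad\text{and}\qquad f_{0,d-1}(S)-Z(S)\ge rf_2(Q)=\Omega(n^k/s).
\]
A $d$-polytope with the flag vector of $S$ would be admissible and would satisfy the same estimates. If $s$ is fixed and large enough, this contradicts Proposition~\ref{prop:bound}.
\end{proof}

\end{document}
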